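\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\J}{\mathcal{J}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Span}{\operatorname{Span}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\thesection.\alph{equation}}

\begin{document}
\title{Null Osserman curvature models in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the null Osserman and Osserman conditions are equivalent for
all models of indefinite signature and dimension $n$ if and only if $n\le5$
or $n=7$. In particular, a question of Gilkey and Stavrov has a negative
answer. We also classify the null Osserman models and the null Jordan
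Osserman models of signature $(2,q)$ for every $q\ge3$.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{model} $\MM=(V,\ip\cdot\cdot,A)$ consists of a real vector space of
dimension $n=p+q$, an inner product of signature $(p,q)$, and an algebraic
curvature tensor. We assume $1\le p\le q$, where $p$ counts the timelike
directions, and write $|x|^2:=\ip xx$. The \emph{Jacobi operator}
$\J=\J_A$ is given by $\ip{\J(x)y}z=A(y,x,x,z)$. The model is
\emph{Osserman} if the eigenvalues of $\J$ are constant on the unit
spacelike vectors. Equivalently, $\Tr\{\J(x)^k\}$ is a constant multiple of
$|x|^{2k}$ for every $k$. The model is \emph{null Osserman} if $\J(x)$ is
nilpotent for every null vector $x$. It is \emph{null Jordan Osserman} if
the Jordan normal form of $\J(x)$ is the same for all non-zero null vectors.
We refer to \cite{GKV} for background.

Osserman models are clearly null Osserman. Gilkey and Stavrov \cite{GS}
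asked whether the converse holds; see the discussion after their Lemma~2.1.
They use complex null vectors, which makes no difference here because the
real null cone is Zariski dense in the complex one. They proved that a
Lorentzian model with $\Tr\{\J(x)^2\}=0$ on the null cone has constant
sectional curvature, so the converse holds if $p=1$. Garc\'{\i}a-R\'{\i}o,
Gilkey, V\'azquez-Abal and V\'azquez-Lorenzo \cite[Theorem 1.1]{GGVV} proved
the converse in signature $(2,2)$ by means of self-duality. They also
classified the null Jordan Osserman models of that signature. We know of no
other signature in which the question has been decided.

\subsection{Null Osserman models}
Our main result settles the question in every dimension.

\begin{theorem}\label{thm-1}
The following conditions on an integer $n\ge2$ are equivalent:
\begin{enumerate}
\item Every null Osserman model of dimension $n$ is Osserman.
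\item $n\le5$ or $n=7$.
\end{enumerate}
\end{theorem}

This is a consequence of the following more precise statement.

\begin{theorem}\label{thm-2}
\
\begin{enumerate}
\item Every null Osserman model of signature $(p,q)$ is Osserman if $p=1$,
if $p=q=2$, if $p=2$ and $q$ is odd, or if $(p,q)=(3,4)$.
\item There is a Ricci flat null Osserman model of signature $(p,q)$ which
is not Osserman in each of the following cases:
\begin{enumerate}
\item $p$ and $q$ are even and $p+q\ge6$;
\item $p=q\ge3$;
\item $p\ge4$ and $q-p\le2\lfloor p/2\rfloor-3$.
\end{enumerate}
\end{enumerate}
\end{theorem}

Indeed, Assertion (1) covers all signatures with $n\le5$ or $n=7$. Case (b)
covers every even $n\ge6$, and Case (c) with $q=p+1$ covers every odd
$n\ge9$. The first two cases of Assertion (1) are the results of
\cite{GS,GGVV} quoted above.

\subsection{Models of signature $(2,q)$}
Let $u\otimes v$ be the map $y\mapsto\ip yv u$, and put
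$u\odot v:=u\otimes v+v\otimes u$ and $u\wedge v:=v\otimes u-u\otimes v$.
Let $A^0$ be the tensor of constant sectional curvature $+1$. If $\Psi$ is
skew-adjoint, we have the algebraic curvature tensor
$$A^\Psi(x,y,z,v):=\ip{\Psi y}z\ip{\Psi x}v-\ip{\Psi x}z\ip{\Psi y}v
-2\ip{\Psi x}y\ip{\Psi z}v\,.$$
Set $A^{\Psi,\Phi}:=\frac13(A^{\Psi+\Phi}-A^\Psi-A^\Phi)$. The Jacobi
operators of $A^0$, $A^\Psi$ and $A^{\Psi,\Phi}$ are
$$|x|^2\operatorname{id}-x\otimes x,\qquad 3\Psi x\otimes\Psi x,
\qquad \Psi x\odot\Phi x\,.$$

\begin{theorem}\label{thm-3}
A model of signature $(2,q)$ with $q\ge3$ is null Osserman if and only if it
has one of the following forms, where $\Psi,\Phi,J,\Theta$ are skew-adjoint:
\begin{enumerate}
\item $A=\kappa_0A^0+A^{\Psi,\Phi}$ with $\Psi^2=0$ and
$\Psi\Phi+\Phi\Psi=0$.
\item $A=\kappa_0A^0+\kappa_JA^J+A^{J,\Theta}$ with
$J^2=-\operatorname{id}$ and $J\Theta+\Theta J=0$.
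\end{enumerate}
The models in {\rm(1)} are Osserman. Those in {\rm(2)} require $q$ to be
even, and are Osserman if and only if $\Theta=0$.
\end{theorem}

\begin{theorem}\label{thm-4}
A model of signature $(2,q)$ with $q\ge3$ is null Jordan Osserman if and
only if one of the following holds:
\begin{enumerate}
\item $A$ has constant sectional curvature.
\item $A$ is as in Theorem \ref{thm-3} {\rm(2)} with $\Theta=0$.
\item $A$ is as in Theorem \ref{thm-3} {\rm(2)} and $\Ker\Theta$ is a
timelike $2$-plane.
\end{enumerate}
The last case occurs if and only if $4$ divides $q$.
\end{theorem}

Thus even a null Jordan Osserman model need not be Osserman.

\begin{remark}
These results apply at each point of a pseudo-Riemannian manifold. In the
signatures of Theorem \ref{thm-2} (1), null Osserman manifolds are pointwise
Osserman. By Theorem \ref{thm-4} and Schur's lemma, a connected null Jordan
Osserman manifold of signature $(2,q)$ with $q\ge3$ odd has constant
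sectional curvature. We do not decide the signatures which are not listed in
Theorem \ref{thm-2}; the first of these is $(3,5)$. Nor do we know whether a
manifold can be null Osserman everywhere without being pointwise Osserman.
\end{remark}

The examples are constructed in Section \ref{sect-2}. Theorems \ref{thm-3}
and \ref{thm-4} are proved in Section \ref{sect-3}, and dimension seven is
treated in Section \ref{sect-4}. Tensors built from anticommuting
skew-adjoint maps, including maps of square zero, were used to produce
Osserman models in \cite{GI,BGNS,AL}. Our examples use the same building
blocks but drop some of the Clifford relations. Recovering such maps from
the Jacobi operator by unique factorization is in the spirit of
Nikolayevsky \cite{N}.

\section{Null Osserman models which are not Osserman}\label{sect-2}

We prove Theorem \ref{thm-2} (2). Cases (a) and (b) use a complex or
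paracomplex structure. No such structure exists in odd dimensions, and Case
(c) needs a different construction.

\subsection{Cases (a) and (b)}
Apart from zeros, the eigenvalues of $\Psi x\odot\Phi x$ are
\begin{equation}\label{eq-eig}
\ip{\Psi x}{\Phi x}\pm\sqrt{|\Psi x|^2\,|\Phi x|^2}\,.
\end{equation}
Decompose $V=V_0\oplus V_0^\perp$ with $V_0$ of signature $(2,2)$. Choose
anticommuting skew-adjoint maps $\Psi_1,\Psi_2,\Psi_3$ of $V_0$ with
$-\Psi_1^2=\Psi_2^2=\Psi_3^2=\operatorname{id}$, that is, a paraquaternionic
structure. Let $\Phi$ be $\Psi_3$ extended by zero. In Case (a), extend
$\Psi_1$ to a skew-adjoint $\Psi$ with $\Psi^2=-\operatorname{id}$. In Case
(b), extend $\Psi_2$ to a skew-adjoint $\Psi$ with
$\Psi^2=\operatorname{id}$.

Let $x_0$ be the component of $x$ in $V_0$. Then $\ip{\Psi x}{\Phi x}=0$,
and the squares of the numbers (\ref{eq-eig}) equal $\mp|x|^2|x_0|^2$. They
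vanish on the null cone. Since $V_0\ne V$, they are not constant on the unit
spacelike vectors. So $A^{\Psi,\Phi}$ is the required tensor.

\subsection{Case (c)}
\begin{lemma}\label{lem-double}
Let $\theta_i$ and $Z_i$ be skew-adjoint, with
$\ip{\theta_ix}{\theta_jx}=0$ for all $i,j,x$. Let
$A=\sum_iA^{\theta_i,Z_i}$ and $D_{ij}(x):=\ip{\theta_ix}{Z_jx}$. Then
$\Tr\{\J(x)^k\}=2\Tr\{D(x)^k\}$ for all $k\ge1$.
\end{lemma}

\begin{proof}
We have $\J(x)=UU'$, where $U(a,b):=\sum_i(a_i\theta_ix+b_iZ_ix)$ and
$U'y:=(\ip y{Z_ix},\ip y{\theta_ix})_i$. The matrix $U'U$ is block
triangular, with diagonal blocks $D(x)^T$ and $D(x)$.
\end{proof}

Put $k:=\lfloor p/2\rfloor\ge2$ and $r:=2k-2$. Take an orthogonal
decomposition $V=V_0\oplus Y\oplus H$. Here $V_0$ has signature $(2k,2k)$,
and $Y$ is spacelike of dimension $q-p\le r-1$. If $p$ is even, $H=0$. If
$p$ is odd, $H$ is spanned by null vectors $h_\pm$ with $\ip{h_+}{h_-}=1$.
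For a vector $v$, we abbreviate $v(x):=\ip vx$.

Let $(X,\omega)$ be a symplectic space of dimension $2k$. Realize $V_0$ as
$X\oplus X$ with $\ip{(a,b)}{(a',b')}=\omega(a,b')+\omega(a',b)$. Fix
$0\ne\mu\in X$. The form $\omega$ has rank $r$ on $\Ker\omega(\mu,\cdot)$,
so this hyperplane contains vectors $\nu_i,\nu_i'$ for $1\le i\le r$ with
$\omega(\nu_j',\nu_i)=\delta_{ij}$. Set
$\eta_ia:=\omega(\mu,a)\nu_i-\omega(\nu_i,a)\mu$ and define
\begin{gather*}
\theta_0(a,b):=(b,0),\qquad\theta_i(a,b):=(\eta_ia,-\eta_ib),\qquad
B(a,b):=(0,-2a),\\
m:=(\mu,0),\qquad b_0:=(0,\mu),\qquad b_i:=(\nu_i',0)\,.
\end{gather*}
Extend these maps by zero to $V$. If $p$ is odd, we add one more index by
setting $\theta_{r+1}:=h_+\wedge m$ and $b_{r+1}:=h_-$.

The form $\omega(\eta_ia,b)$ is alternating, and
$\omega(\eta_ia,\eta_jb)=\omega(\mu,a)\omega(\mu,b)\omega(\nu_i,\nu_j)$.
It follows that all the $\theta_i$ and $B$ are skew-adjoint, and that for
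all indices
$$\ip{\theta_ix}{\theta_jx}=0,\qquad\theta_im=0,\qquad
\theta_ib_j=\delta_{ij}m\,.$$
With $x_0$ the component of $x$ in $V_0$, we also have
$$\ip{\theta_ix}{Bx}=\delta_{i0}|x_0|^2\quad(i\le r),\qquad
\ip{\theta_{r+1}x}{Bx}=2h_+(x)b_0(x)\,.$$

Set $y_1:=m$. If $p$ is odd, set $y_2:=h_+$ and $y_2^*:=2h_-$. In either
parity, $r-1$ indices $j\ge2$ remain. For these, let $y_j=y_j^*$ run through
an orthonormal basis of $Y$, padded with zeros. Then
$|x|^2=|x_0|^2+\sum_{j\ge2}y_j(x)y_j^*(x)$. We apply Lemma \ref{lem-double}
with
$$Z_0:=-\textstyle\sum_{j\ge1}y_j\wedge b_j,\qquad Z_1:=B,\qquad
Z_j:=-y_j^*\wedge b_0\quad(j\ge2)\,.$$
For any vector $y$,
$$\ip{\theta_ix}{(y\wedge b_j)x}=-\delta_{ij}\,y(x)m(x)
+b_j(x)\ip x{\theta_iy}\,.$$
Every $\theta_i$ kills every $y_j$ and $y_j^*$, except that
$\theta_{r+1}y_2^*=2m$. Hence $D=D(x)$ acts on the standard basis
$\{\epsilon_i\}$ as follows, where the bracketed terms appear only if $p$ is
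odd:
\begin{align*}
D\epsilon_0&=c:=m(x)\textstyle\sum_{j\ge1}y_j(x)\epsilon_j,\\
D\epsilon_1&=|x_0|^2\epsilon_0+[\,2h_+(x)b_0(x)\epsilon_{r+1}\,],\\
D\epsilon_2&=m(x)y_2^*(x)\epsilon_0-[\,2m(x)b_0(x)\epsilon_{r+1}\,],\\
D\epsilon_j&=m(x)y_j^*(x)\epsilon_0\qquad(j\ge3)\,.
\end{align*}
The bracketed terms cancel in $Dc$, and $Dc=m(x)^2|x|^2\epsilon_0$.
Moreover, $D$ is nilpotent modulo $\Span\{\epsilon_0,c\}$. So the only
eigenvalues of $\J(x)$ which can be non-zero are $\pm m(x)\sqrt{|x|^2}$,
each counted twice. The model is therefore Ricci flat and null Osserman. It
is not Osserman, because $\Tr\{\J(x)^2\}=4m(x)^2|x|^2$. \qed

\section{The proofs of Theorems \ref{thm-3} and \ref{thm-4}}\label{sect-3}

We first prove a factorization lemma, which will be used again in Section
\ref{sect-4}. We then apply it in signature $(2,q)$.

\subsection{A factorization lemma}
Let $n\ge5$, and let $Q$ be the quadric of complex null lines. Let $E$ be
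the bundle over $Q$ with fibre $x^\perp/\C x$, and let $K(x)$ be the
self-adjoint map which $\J(x)$ induces on that fibre. Then $\J(x)$ is
nilpotent if and only if $K(x)$ is. Adding a multiple of $A^0$ to $A$
changes neither $K$ nor the Osserman condition. Since
$\Tr K(x)=\Tr\J(x)$, null Osserman models are Einstein.

\begin{lemma}\label{lem-low}
Let $A$ be a real or complex null Osserman tensor in dimension $n\ge5$.
Suppose that, for generic $x\in Q$, the map $K(x)$ has at most one Jordan
block of size greater than $1$, and none of size greater than $3$. Then
$A=\kappa_0A^0+A^{\Psi,\Phi}$, where $\Psi$ and $\Phi$ are skew-adjoint,
real if $A$ is real, and $\Psi^2$ and $\Psi\Phi+\Phi\Psi$ are scalars. If
$\Psi^2=0$ and $V$ has no null subspace of dimension $n/2$, then
$\Psi\Phi+\Phi\Psi=0$ and $A$ is Osserman. In particular, $A$ is Osserman if
$n$ is odd.
\end{lemma}

\begin{proof}
As $\dim Q\ge3$, the Picard group of $Q$ is generated by $\mathcal O(1)$,
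and $H^1(Q,\mathcal O(j))=0$ for all $j$; see
\cite[Exercises II.6.5 and III.5.5]{H}. Hence a section of $E(d)$ is
represented by a polynomial map $y$ of degree $d$ with $\ip{y(x)}x=0$ on the
null cone. There is no non-zero section for $d\le0$. The sections of $E(1)$
are the maps $x\mapsto\Psi x$, with $\Psi$ skew-adjoint and unique.

Suppose $K\not\equiv0$. At a generic point $K=y\odot z$, where the null
vector $y$ spans the range of the last non-zero power of $K$, and
$z\perp y$. The lines $\C y$ and $\C z$ depend rationally on $x$. We may
therefore represent them by sections $y$ of $E(a)$ and $z$ of $E(b)$ which
vanish along no divisor. Then $y\odot z$ vanishes along no divisor, so
$K=f\cdot y\odot z$ for a section $f$ of $\mathcal O(2-a-b)$. This forces
$a=b=1$, and $K(x)=\Psi x\odot\Phi x$. If $A$ is real, the line $\C\Psi$ is
invariant under conjugation. We then take $\Psi$ real, and $\Phi$ is real as
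well. The quadratic forms $|\Psi x|^2$ and $\ip{\Psi x}{\Phi x}$ vanish on
the null cone, so $\Psi^2$ and $\Psi\Phi+\Phi\Psi$ are scalars. If
$K\equiv0$, take $\Psi=\Phi=0$.

The tensor $A-A^{\Psi,\Phi}$ has $K\equiv0$. The complex tensors with
$K\equiv0$ form an $O(n,\C)$-module of Einstein tensors which contains
$A^0$. The module of Weyl tensors is irreducible. It contains $A^\Omega$ for
$\Omega^2=0\ne\Omega$, and this tensor has $K\not\equiv0$. Thus
$A-A^{\Psi,\Phi}$ is a multiple of $A^0$.

If $\Psi^2=0$ and the scalar $\Psi\Phi+\Phi\Psi$ is non-zero, then
$\Ker\Psi=\operatorname{Range}\Psi$ is a null subspace of dimension $n/2$.
If both scalars vanish, so do the numbers (\ref{eq-eig}), and $A$ is
Osserman. Finally, if $n$ is odd then $\Psi$ is singular, so $\Psi^2=0$.
\end{proof}

\subsection{The proof of Theorem \ref{thm-3}}
Let $\MM$ be null Osserman of signature $(2,q)$ with $q\ge3$, and let $x$ be
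a real null vector. Then $x^\perp/\mathbb Rx$ is Lorentzian. If $K(x)\ne0$,
the range of its last non-zero power contains a null vector $y\ne0$ in
$\Ker K(x)$. The nilpotent self-adjoint map induced on the definite space
$y^\perp/\mathbb Ry$ is zero. So $K(x)=y\odot z$, where $z\perp y$ is
spacelike or a multiple of $y$. By Zariski density, Lemma \ref{lem-low}
applies.

The signature is not neutral, so $\Psi^2$ is not a positive scalar. If
$\Psi^2=0$, we obtain form (1), which is Osserman. Otherwise we rescale so
that $J:=\Psi$ has square $-\operatorname{id}$. Then
$\Phi=\frac32\kappa_JJ+\Theta$ with $\Theta$ anticommuting with $J$, and we
obtain form (2).

Conversely, for form (2) the numbers (\ref{eq-eig}) are the roots of
$$\lambda^2-3\kappa_J|x|^2\lambda-|x|^2|\Theta x|^2\,.$$
So $A$ is null Osserman, and it is Osserman if and only if
$|\Theta x|^2=c|x|^2$ for a constant $c$. Suppose this holds, and let $x$ be
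timelike. Then $\Theta x$ is orthogonal to the maximal timelike subspace
$\Span\{x,Jx\}$, so it is spacelike or zero. Hence $c\le0$. If $c<0$, then
$\Theta$ would reverse the signature, which is impossible. So $c=0$, and
$\Theta$ kills every timelike vector. Thus $\Theta=0$. \qed

\subsection{The proof of Theorem \ref{thm-4}}
Models of constant sectional curvature are null Jordan Osserman. Consider
form (1) with $\Psi\ne0$ and $\Phi\ne0$. A non-zero $x$ in the range of
$\Psi$ is null, and $\J(x)=-\kappa_0x\otimes x$. For generic null $x$, the
vectors $x,\Psi x,\Phi x$ are independent unless $\Phi$ is a multiple of
$\Psi$. This is because $E(d)$ has no sections for $d\le0$. In either case,
$-\kappa_0x\otimes x+\Psi x\odot\Phi x$ generically has larger rank than
$-\kappa_0x\otimes x$. So $A$ is not null Jordan Osserman.

For form (2) and $x\ne0$ null, we have
$$\J(x)=-\kappa_0x\otimes x+3\kappa_JJx\otimes Jx+Jx\odot\Theta x,\qquad
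\J(x)^2=|\Theta x|^2Jx\otimes Jx\,.$$
If $\Theta=0$, then $\J(x)$ has square zero and constant rank. Let
$\Theta\ne0$. Since $\Theta x$ is orthogonal to the maximal null subspace
$\Span\{x,Jx\}$, we have $|\Theta x|^2\ge0$ on the null cone. By the
preceding proof, this function is not identically zero there. Where it is
positive, $x,Jx,\Theta x$ are independent, and the ranks of the powers of
$\J(x)$ do not depend on $x$. So $A$ is null Jordan Osserman if and only if
$|\Theta x|^2>0$ for all null $x\ne0$.

This inequality holds if $\Ker\Theta$ is a timelike $2$-plane. Conversely,
suppose it holds. By Finsler's lemma \cite{F}, some form
$|\Theta x|^2+c|x|^2$ is positive definite. Then $c-\Theta^2$ is
diagonalizable. Its negative eigenspaces span a timelike $2$-plane $V_-$,
and its positive eigenspaces span $V_-^\perp$. Both spaces are invariant
under $J$ and $\Theta$. As $\Theta x\perp\Span\{x,Jx\}$, the map $\Theta$
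vanishes on $V_-$. Thus $c<0$, and $\Theta$ is invertible on $V_-^\perp$.

An invertible skew-adjoint map of $V_-^\perp$ which anticommutes with $J$ is
equivalent to a complex symplectic form on $\C^{q/2}$. One exists if and
only if $4$ divides $q$. \qed

\section{Null Osserman models of dimension seven}\label{sect-4}

Only signature $(3,4)$ remains in Theorem \ref{thm-2}. We complexify, and
show that every complex null Osserman tensor $A$ in dimension $7$ is
Osserman. We may assume that $A$ is Ricci flat and that Lemma \ref{lem-low}
does not apply. In Section \ref{sect-special} we cover the null cone by
certain null $3$-spaces. In Section \ref{sect-eq} we differentiate along
this family. The resulting equations are solved in Sections \ref{sect-zero}
and \ref{sect-nonzero}.

\subsection{Notation}
Put $\J(x,y):=\J(x+y)-\J(x)-\J(y)$. We shall use freely the identities
$$\ip{\J(x)y}y=\ip{\J(y)x}x,\qquad\J(x)x=0,\qquad\J(x,y)x=-\J(x)y\,.$$
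Given a null subspace $\Pi$ of dimension $3$, write
$V=\Pi\oplus\C e\oplus\Pi'$, where $\Pi'$ is null and $e$ is a unit vector
orthogonal to $\Pi\oplus\Pi'$. Identify $\Pi'$ with $\Pi^*$. Fix a volume
form $\det$ on $\Pi$, and put $x\times f:=\det(x,f,\cdot)\in\Pi'$.

The null $3$-spaces form a variety of dimension $6$. Its tangent vectors at
$\Pi$ are represented by the skew-adjoint maps $\Xi=(\phi,\psi)$, where
$\phi\in\Pi^*$, $\psi\in\Pi$, and
$$\Xi f=\phi(f)e+\psi\times f\quad(f\in\Pi),\qquad\Xi e=-\phi,\qquad
\Xi\Pi'=0\,.$$
A curve with velocity $\Xi$ can be written as $\sigma_\tau\Pi$, with
$\sigma_\tau\in SO(V)$, $\sigma_0=\operatorname{id}$ and $\sigma_0'=\Xi$. To
differentiate an object along the curve, we pull it back by $\sigma_\tau$.
A dot denotes the resulting derivative at $\tau=0$.

Call $\Pi$ \emph{special} if $\J(x)\Pi^\perp\subset\Pi$ for all $x\in\Pi$.
It suffices that $\J(x)\Pi\subset\Pi$ for all $x\in\Pi$, since $\J(x)$ then
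acts nilpotently on the line $\Pi^\perp/\Pi$.

\subsection{Existence of special subspaces}\label{sect-special}
\begin{lemma}\label{lem-special}
Every null vector lies in a special subspace.
\end{lemma}

\begin{proof}
The union of the special subspaces is closed, so we may take a generic null
vector $x$. The Jordan type of $K(x)$ is $(2,2,1)$, $(3,2)$, $(4,1)$ or
$(5)$. Let $y$ be a null vector representing a non-zero element of
$\Ker K(x)$, and let $\ell:=\Span\{x,y\}$. Extend $y$ to a local section of
$\Ker K$, and differentiate $\ip{\J(x)y}y=0$ in a direction
$z\in\ell^\perp$. The derivative $y'$ of $y$ does not contribute, since
$\J(x)y\in\C x$ and $\ip x{y'}=-\ip zy=0$. We obtain $\ip{\J(y)x}z=0$, that
is, $\J(y)x\in\ell$. Consequently $\J(x')$ preserves $\ell$ for every
$x'\in\ell$. It induces a nilpotent self-adjoint map $K_\ell(x')$ of the
$3$-dimensional space $\ell^\perp/\ell$, which is quadratic in $x'$.

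Suppose $K_\ell(x)\ne0$. A non-zero nilpotent self-adjoint map in dimension
$3$ has a unique null line in its kernel, and it maps the orthogonal space
of this line into the line. On the conic of null lines, its quadratic form
is a binary quartic with a root of multiplicity at least $3$ at that line.
For $K_\ell(x')$, this root is unique and hence rational in $x'$. By Gauss's
lemma, the quartic is divisible by the cube of a linear form whose
coefficients are polynomials in $x'$. The quartic has degree $2$ in $x'$, so
the root is constant. Writing it as $\Pi_\ell/\ell$, we have
\begin{equation}\label{eq-line}
\J(x')\Pi_\ell\subset\ell\quad\text{and}\quad
\J(x')\Pi_\ell^\perp\subset\Pi_\ell\quad\text{for all }x'\in\ell\,.
\end{equation}
In particular, a subspace which equals $\Pi_\ell$ for infinitely many $\ell$
is special.

For the types $(2,2,1)$ and $(3,2)$, the null vectors of $\Ker K(x)$ form a
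$2$-dimensional space $\Pi/\C x$. All but finitely many $\ell$ with
$x\in\ell\subset\Pi$ have $K_\ell(x)\ne0$, and then $\Pi_\ell=\Pi$. So $\Pi$
is special.

For the types $(4,1)$ and $(5)$, the subspace $\ell=\ell(x)$ is unique and
$K_\ell(x)\ne0$. We have $\ell(x')=\ell$ for generic $x'\in\ell$. Since
$\dim Q=5$, these $\ell$ form an irreducible family of dimension $4$.
Suppose that the generic $\Pi=\Pi_\ell$ is not special. Then
$\ell\mapsto\Pi_\ell$ is generically a local isomorphism onto a family
$\mathcal Y$ of dimension $4$.

Every $2$-dimensional subspace of $\Pi$ meets $\ell$, so (\ref{eq-line})
gives $\ip{\J(x)f}f=0$ for all $x,f\in\Pi$. The expression $\ip{\J(x)f}e$
vanishes if $x\in\ell$ or if $f=x$. It is not identically zero, as $\Pi$ is
not special. Hence
\begin{equation}\label{eq-s1}
\ip{\J(x)f}e=t(x)\det(x,f,\xi),\qquad\text{where }\Ker t=\ell
\text{ and }0\ne\xi\in\Pi\,.
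\end{equation}
The derivative of $\ip{\J(x)f}f$ along $(\phi,0)$ is
$2\det(x,f,\xi)\{\phi(f)t(x)-\phi(x)t(f)\}$. It vanishes identically only
for $\phi\in\C t$. So the tangent vectors along which $\ip{\J(x)f}f$ has
zero derivative form a space of dimension at most $4$. This space contains
$T_\Pi\mathcal Y$ and $(t,0)$. Therefore $\Xi:=(t,0)$ is tangent to
$\mathcal Y$.

Differentiate (\ref{eq-s1}) along $\Xi$, taking $x\in\ell$. By
(\ref{eq-line}),
$$\dot t(x)\det(x,f,\xi)=t(f)\ip{\J(x)e}e-t(\J(x)f)=0\,.$$
Thus $\dot t$ vanishes on $\ell$. As $\Xi\ell=0$, the subspace $\ell$ has
zero velocity, while $\Pi_\ell$ has non-zero velocity. This is a
contradiction.
\end{proof}

\subsection{The equations of the family}\label{sect-eq}
Choose an irreducible component $\mathcal X$ of the variety of special
subspaces whose members cover the null cone. Let $\Pi\in\mathcal X$ be
generic. Below, $x,f\in\Pi$ and $u=x+se\in\Pi^\perp$.

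We have $\ip{\J(u)f}f=\ip{\J(f)u}u=0$. If $s\ne0$, it follows that
$\J(u)\Pi\subset\Pi^\perp\cap u^\perp=\Pi$. Write
$$M(u):=\J(u)|_\Pi=S(x)+sN(x)+s^2L,$$
where $S$ is quadratic and $N$ is linear in $x$. Note that $S(x)x=0$ and
$\J(x)e=-N(x)x$. For $s\ne0$, the space $\Pi$ is a maximal null subspace of
$u^\perp$, so $\Tr\{\J(u)^k\}=2\Tr\{M(u)^k\}$. In particular, $S(x)$, $N(x)$
and $L$ are trace free.

\begin{lemma}\label{lem-order}
The tensor $A$ is Osserman provided that, for generic $\Pi\in\mathcal X$,
\begin{equation}\label{eq-order}
\Tr\{M(u)^2\}=O(s^3)\qquad\text{and}\qquad\det M(u)=O(s^5)\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $k=2$ or $3$. If $\Tr\{\J(u)^k\}$ is not the zero polynomial on $V$,
write it as $|u|^{2j}F(u)$ with $F$ not divisible by $|u|^2$. Then $F$ does
not vanish on a generic $\Pi$, and $|u|^2=s^2$ on $\Pi^\perp$. As
$\Tr M^3=3\det M$, Equation (\ref{eq-order}) gives $2j\ge2k-1$. So
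$\Tr\{\J(u)^k\}=c_k|u|^{2k}$ for a constant $c_k$.

These two traces determine the spectrum of the trace free map $M(u)$, and
hence that of $\J(u)$, for all non-null $u\in\Pi^\perp$ and all
$\Pi\in\mathcal X$. The union of the spaces $\Pi^\perp$ is closed and
irreducible, and it properly contains the null cone. So it is all of $V$.
\end{proof}

Let $\Xi=(\phi,\psi)\in T_\Pi\mathcal X$. Differentiating
$\ip{\J(u)f}f=0$ gives
$$\ip{M(u)f}{\Xi f}+\ip{S(f)x-sN(f)f}{\Xi u}=0\,.$$
We compare powers of $s$, and interchange $x$ and $f$ in the last two
relations:
\begin{align}
&\det(\psi,f,S(x)f)+\det(\psi,x,S(f)x)=0,\label{eq-I}\\
&\det(\psi,x,N(f)x)-\det(\psi,f,N(x)x)=\phi(S(x)f),\label{eq-II}\\
&\det(\psi,x,Lx)=-\phi(N(x)x)\,.\label{eq-III}
\end{align}
If $\pi$ is the projection on $\Pi$ along $\C e\oplus\Pi'$, we also have
\begin{align}
\dot S(x)f&=\pi\{\J(x,\Xi x)f+\J(x)\Xi f\},\label{eq-IV}\\
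\dot S(x)f&=\phi(x)N(x)f-\phi(f)N(x)x\qquad\text{if }\psi=0\,.\label{eq-V}
\end{align}

Let $P\subset\Pi$ be the space of all $\psi$ which occur in
$T_\Pi\mathcal X$. Since $\mathcal X$ covers the null cone, $\Pi$ and the
vectors $\Xi x$ span $x^\perp$ for generic $x\in\Pi$. Hence
$\dim T_\Pi\mathcal X\ge3$ and $\dim P\ge2$.

\begin{lemma}\label{lem-S}
Suppose $S\ne0$. Then $S(x)f=t(x)\det(x,f,\xi)\xi$, where $t\in\Pi^*$ and
$\xi\in\Pi$ satisfy $\xi\in\Ker t=P$. Furthermore, $T_\Pi\mathcal X$
contains a vector $(\phi_0,0)\ne0$, and $\phi_0(\xi)=0$.
\end{lemma}

\begin{proof}
The map $S(x)$ is nilpotent and kills $x$. So the form $\det(x,f',S(x)f)$ in
$f,f'$ is symmetric of rank at most $1$, and it is cubic in $x$. By unique
factorization it equals $t(x)\rho_x(f)\rho_x(f')$, where $\rho_x$ is a
non-zero polynomial covector with $\rho_x(x)=0$. Counting degrees, we may
take $t$ linear and $\rho_x=\det(x,\cdot,\xi)$. As $S(x)x=0$, there is
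$v\in\Pi$ such that
$$S(x)f=t(x)\det(x,f,\xi)\xi+\det(x,f,v)x\,.$$
With $w=x\times f$, which is an arbitrary covector, Equation (\ref{eq-I})
becomes
$$t(\psi)w(\xi)^2=w(\psi)\,w\big(t(\xi)\xi+2v\big)\,.$$
Taking $\psi\in P\setminus\C\xi$ gives $t(\psi)=0$ and
$v=-\frac12t(\xi)\xi$. Since $S\ne0$, we have $t\ne0$ and $P=\Ker t$. By a
dimension count, some $(\phi_0,0)\ne0$ is tangent to $\mathcal X$. For this
vector, (\ref{eq-II}) reads $2\phi_0(\xi)t=t(\xi)\phi_0$. Evaluating at
$\xi$ shows that one of $\phi_0(\xi)$ and $t(\xi)$ vanishes, and hence both
do.
\end{proof}

\subsection{The case $S=0$}\label{sect-zero}
Here $M(u)=s(N(x)+sL)$ and $\Tr N(x)=0$. So (\ref{eq-order}) follows once
$N(x)$ has rank at most $1$. If some $(\phi,0)\ne0$ is tangent to
$\mathcal X$, then (\ref{eq-V}) shows that $N(x)$ kills $\Ker\phi$, and we
are done.

Otherwise $P=\Pi$, and (\ref{eq-II}) gives
$x\times N(f)x=f\times N(x)x$. Evaluating on $x$ shows that
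$N(x)x=\nu(x)x$ for a linear form $\nu$. It follows that
$N(f)x=2\nu(f)x-\nu(x)f$. Since $0=\Tr N(f)=5\nu(f)$, we obtain $N=0$.

\subsection{The case $S\ne0$}\label{sect-nonzero}
Choose a basis $f_1=\xi,f_2,f_3$ of $\Pi$ with determinant $1$, in whose
coordinates $t(x)=x_3$. Let $g_1,g_2,g_3$ be the dual basis of $\Pi'$. The
space $T_\Pi\mathcal X$ contains vectors
$$\Xi_0=(\phi_0,0),\qquad\Xi_1=(\phi_1,f_1),\qquad\Xi_2=(\phi_2,f_2)\,.$$
Put $\gamma_i:=\phi_i(f_1)$. Since $\phi_0(f_1)=0$, we can choose the basis
and scale $\Xi_0$ so that either
$$\text{(i)}\quad\phi_0(x)=x_3\qquad\text{or}\qquad
\text{(ii)}\quad\phi_0(x)=x_2\,.$$
Lemma \ref{lem-S} holds at all nearby members of $\mathcal X$, with $t$ and
$\xi$ chosen holomorphically. So along any tangent vector,
\begin{equation}\label{eq-Sdot}
\dot S(x)f=\det(x,f,f_1)\{\dot t(x)f_1+x_3\dot\xi\}
+x_3\det(x,f,\dot\xi)f_1\,.
\end{equation}

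\subsubsection*{Step 1: the map $N$}
Let $w\in P$, $a:=N(w)x$ and $y:=N(x)x$. For $\Xi_1$ and $\Xi_2$, Equation
(\ref{eq-II}) reads
$$x_2a_3-x_3a_2=w_2y_3-\gamma_1x_3^2w_2,\qquad
x_3a_1-x_1a_3=-w_1y_3-\gamma_2x_3^2w_2\,.$$
Setting $x_3=0$ shows that $a_3=\mu(w)x_3$ and $y_3=-\nu(x)x_3$ for linear
forms $\mu$ and $\nu$. Consequently
\begin{equation}\label{eq-N}
N(w)x=\mu(w)x+\nu(x)w+x_3w_2(\gamma_1f_2-\gamma_2f_1)\,.
\end{equation}
Taking the trace gives $3\mu+\nu=0$ on $P$.

Now compare (\ref{eq-V}) and (\ref{eq-Sdot}) along $\Xi_0$. For $f=f_1$, we
get
$$\phi_0(x)N(x)f_1=x_3(x_3\dot\xi_2-x_2\dot\xi_3)f_1\,.$$
Thus $N(x)f_1\in\C f_1$, and (\ref{eq-N}) yields $\nu(f_1)=\mu(f_1)=0$.

In Case (i), the choice $f=f_2$ gives $N(x)f_2\equiv-x_3\dot\xi$ modulo
$f_1$. As $N(f_2)f_2=-2\mu(f_2)f_2$, we get $\mu(f_2)=0$. Then
$N(f_2)f_1=0$, so $\dot\xi_3=0$.

In Case (ii), divisibility by $x_2$ forces $\dot\xi_2=0$. So
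$N(x)f_1=-\dot\xi_3x_3f_1$, and again $\mu(f_2)=0$. The choice $f=f_3$ gives
$N(x)f_3\equiv\dot\xi_3x_3f_3$ modulo $f_1$.

In both cases $\mu=0$ and $\nu(x)=-d_3x_3$ for a constant $d_3$. From
$y_3=d_3x_3^2$ we see that $N(f_3)$ is upper triangular, with diagonal
entries $d_1,d_2,d_3$, say. Moreover,
\begin{equation}\label{eq-N12}
N(f_1)x=-d_3x_3f_1,\qquad N(f_2)x\equiv(\gamma_1-d_3)x_3f_2\pmod{f_1}\,.
\end{equation}
With $\dot\xi$ taken along $\Xi_0$, the formulas above give
\begin{equation}\label{eq-d}
\begin{array}{ll}
\text{(i)}&d_1=-d_2=\dot\xi_2,\quad d_3=\dot\xi_3=0;\\
\text{(ii)}&d_1=-d_3,\quad d_2=0,\quad\gamma_1=d_3\,.
\end{array}
\end{equation}

\subsubsection*{Step 2: the map $L$}
The polynomial $N(x)x$ is divisible by $x_3$, and its coefficient of
$x_1x_3$ is $(d_1-d_3)f_1$. Put $L_{ij}:=\ip{Lf_j}{g_i}$. The coefficients
of $x_1x_2$ and $x_1x_3$ in (\ref{eq-III}) for $\Xi_1$ give
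\begin{equation}\label{eq-L}
L_{31}=0,\qquad L_{21}=\gamma_1(d_1-d_3)\,.
\end{equation}

\subsubsection*{Step 3: the Jacobi operator of $\xi$}
Since $S(f_1)=0$ and $N(f_1)f_1=0$, the map $\J(f_1)$ kills $\Pi^\perp$, and
so its range lies in $\Pi$. By (\ref{eq-Sdot}), $\dot S(f_1)=0$. Hence
(\ref{eq-IV}) for $\Xi_1$ gives
$\J(f_1)(f_1\times f)=-\gamma_1N(f_1)f$. This means that $\J(f_1)g_3=0$ and
$\J(f_1)g_2=-\gamma_1d_3f_1$. Thus there is a linear form $\beta$ on
$f_1^\perp$ with
$$\J(f_1)v=\beta(v)f_1,\qquad\beta(e)=0,\qquad\beta(g_2)=-\gamma_1d_3\,.$$
In particular, $\ip{\J(\xi)v}w=0$ for all $v,w\perp\xi$, and this holds at
every generic member of $\mathcal X$. We differentiate this identity along a
tangent vector $\Xi$. The velocity of $\xi$ in $V$ is
$\xi':=\Xi f_1+\dot\xi$, and we obtain
\begin{equation}\label{eq-xi}
\ip{\J(f_1,\xi')v}w=\beta(v)\ip{\xi'}w+\beta(w)\ip{\xi'}v
\qquad(v,w\perp f_1)\,.
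\end{equation}
Take $\Xi=\Xi_1$, $v=e$ and $w=g_2$. Then $\xi'=\gamma_1e+c$ with
$c\in\Pi$. We have $\J(f_1,e)e=-Lf_1$ and
$\J(f_1,c)e=-N(f_1)c-N(c)f_1\in\C f_1$. So
$\gamma_1L_{21}=\gamma_1^2d_3$, and (\ref{eq-L}) yields
\begin{equation}\label{eq-key}
\gamma_1^2(d_1-2d_3)=0\,.
\end{equation}

\subsubsection*{Step 4: the $d_i$ vanish}
In Case (ii), this is immediate from (\ref{eq-d}) and (\ref{eq-key}). In
Case (i), suppose that $d_1\ne0$. Then $\gamma_1=0$, so $L_{21}=0$ and
$\beta(g_2)=0$. Along $\Xi_0$ we have $\xi'=\dot\xi_1f_1+d_1f_2$. Taking
$v=w=g_2$ in (\ref{eq-xi}) gives $\ip{\J(f_1,f_2)g_2}{g_2}=0$.

Ricci flatness says that $\J(e)+\sum_i\J(f_i,g_i)=0$. Apply this operator to
$f_1$ and pair with $g_2$. The term $\J(e)$ contributes $L_{21}=0$. The term
$i=1$ contributes $-\beta(g_2)=0$. The term $i=2$ contributes
$-\frac12\ip{\J(f_1,f_2)g_2}{g_2}=0$. Therefore
$\ip{\J(f_3,g_3)f_1}{g_2}=0$.

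Now $N(f_3)=\J(f_3,e)|_\Pi$, while $\Xi_0f_3=e$, $\Xi_0e=-g_3$ and
$\Xi_0f_1=\Xi_0g_2=0$. So along $\Xi_0$,
$$\ip{\dot N(f_3)f_1}{g_2}=2L_{21}-\ip{\J(f_3,g_3)f_1}{g_2}=0\,.$$
By Step 1, $N(x)\xi\in\C\xi$ at every generic member of $\mathcal X$.
Differentiating gives
$$\dot N(f_3)f_1+N(f_3)\dot\xi\equiv d_1\dot\xi\pmod{f_1}\,.$$
The $f_2$-component of this relation is $d_2d_1=d_1^2$. As $d_2=-d_1\ne0$,
this is a contradiction. Hence $d_1=d_2=d_3=0$ in both cases.

\subsection{The end of the proof of Theorem \ref{thm-2}}
If $S\ne0$, we have shown that $N(x)$ is strictly upper triangular. By
(\ref{eq-L}), $M(u)f_1=s^2L_{11}f_1$. On $\Pi/\C f_1$ the map $S(x)$
vanishes and $N(x)$ is nilpotent. So the map induced there by $M(u)$ has
trace $O(s^2)$ and determinant $O(s^3)$. This proves (\ref{eq-order}). The
case $S=0$ was handled in Section \ref{sect-zero}, so $A$ is Osserman by
Lemma \ref{lem-order}.

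Together with Theorem \ref{thm-3} and \cite{GS,GGVV}, this establishes
Theorem \ref{thm-2} (1). Theorem \ref{thm-1} follows. \qed

\begin{thebibliography}{99}
\bibitem{AL} V. Andreji\'c and K. Luki\'c, \emph{On quasi-Clifford Osserman
curvature tensors}, arXiv:1805.05406.

\bibitem{BGNS} N. Bla\v zi\'c, P. Gilkey, S. Nik\v cevi\'c and I. Stavrov,
\emph{Curvature structure of self-dual 4-manifolds}, arXiv:0808.2799.

\bibitem{F} P. Finsler, \emph{\"Uber das Vorkommen definiter und
semidefiniter Formen in Scharen quadratischer Formen}, Comment. Math. Helv.
\textbf{9} (1936/37), 188--192.

\bibitem{GGVV} E. Garc\'{\i}a-R\'{\i}o, P. Gilkey, M. E. V\'azquez-Abal and
R. V\'azquez-Lorenzo, \emph{Four-dimensional Osserman metrics of neutral
signature}, Pacific J. Math. \textbf{244} (2010), 21--36; arXiv:0804.0436.

\bibitem{GKV} E. Garc\'{\i}a-R\'{\i}o, D. N. Kupeli and
R. V\'azquez-Lorenzo, \emph{Osserman manifolds in semi-Riemannian geometry},
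Lecture Notes in Math. 1777, Springer, 2002.

\bibitem{GI} P. Gilkey and R. Ivanova, \emph{The Jordan normal form of
Osserman algebraic curvature tensors}, Results Math. \textbf{40} (2001),
192--204.

\bibitem{GS} P. Gilkey and I. Stavrov, \emph{Curvature tensors whose Jacobi
or Szab\'o operator is nilpotent on null vectors}, Bull. London Math. Soc.
\textbf{34} (2002), 650--658; arXiv:math/0205074.

\bibitem{H} R. Hartshorne, \emph{Algebraic geometry}, Springer, 1977.

\bibitem{N} Y. Nikolayevsky, \emph{Osserman conjecture in dimension
$n\ne8,16$}, Math. Ann. \textbf{331} (2005), 505--522.
\end{thebibliography}
\end{document}
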